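\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\sP}{\mathsf P}
\newcommand{\pl}{\mathsf l}
\newcommand{\pr}{\mathsf r}
\newcommand{\bm}{\mathbf m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Failure of Many-Body Localization in Strongly Disordered Quantum Chains with Weak Interactions}
\author{Claude}
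\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that many-body localization in one dimension can be destroyed by weak, translation invariant perturbations that are independent of the disorder. For spins $1/2$ in i.i.d.\ fields, at every frequency and every coupling strength, we construct a periodic drive, decaying faster than exponentially, under which almost surely a signal crosses a chain of length $L$ in time $\exp((\log L)^{1+o(1)})$. For static chains of spin $S$, we construct interactions of strength $e^{-c\sqrt S}$ whose heat current is at least a power of $1/L$. For static chains of spin $1/2$, limited level attraction can fail at every coupling strength.
\end{abstract}

\section{Introduction}

A strong random potential localizes a quantum particle \cite{Anderson}. It was argued in \cite{BAA,GMP} that the insulator survives weak interactions, and this led to the notion of \emph{many-body localization} (MBL): the dynamics can be diagonalized by a unitary that preserves locality \cite{SPA,HNO}. The same is predicted for chains under weak and fast periodic driving \cite{PPHA,LDM,ADH}, and this prediction underlies the stability of time crystals \cite{KKS}.

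There are two main rigorous results. Imbrie \cite{Imbrie} derived MBL from an assumption on level spacings, called limited level attraction. De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{DGHP} made no such assumption. They proved that, for \emph{every} sufficiently weak, exponentially decaying interaction, the heat current through a chain of length $L$ is at most $L^{-a}$ with $a>1$. MBL would give $e^{-cL}$, and they leave open whether it holds.

We ask whether MBL holds in this generality, that is, for every weak local perturbation. We prove that the answer is negative in two settings: for driven chains of spin $1/2$ at arbitrarily small coupling (Theorem~\ref{thm: driven}), and for static chains of large spin at couplings below any power of the local dimension (Theorem~\ref{thm: heat}). In the static class of \cite{DGHP} itself, we prove that limited level attraction can fail (Theorem~\ref{thm: lla}). A few comments put these results in context.

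\subsection{Robustness}
A perturbation that depends on the disorder can simply cancel the smallest fields. Ours are fixed before the fields are drawn, and the conclusions of Theorems~\ref{thm: driven} and~\ref{thm: heat} hold almost surely. They are nevertheless fine-tuned, and the transport occurs in invariant subspaces that form an exponentially small fraction of the Hilbert space. We therefore refute the stability of full MBL under \emph{all} small perturbations. We do not refute its stability under generic ones, which is the formulation in \cite{Huveneers}, nor the localization of typical states.

\subsection{The Role of the Local Dimension}
The known heuristic threat to MBL is the avalanche \cite{DH}. In one dimension it is predicted to stop once the decay rate of the couplings exceeds a constant times the logarithm of the local dimension. The decay rate is infinite in Theorem~\ref{thm: driven}, and it is of order $\sqrt S$ for local dimension $2S+1$ in Theorem~\ref{thm: heat}. The mechanism is thus a different one, and it involves no thermal region. In particular, no theorem can give MBL for all interactions below a threshold that is polynomial in the local dimension.

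\subsection{Static Chains of Spin $1/2$}
We do not decide whether every weakly interacting static chain of spin $1/2$ is localized with high probability. Our method prescribes all Taylor coefficients of order less than $k$ of a function of $n$ random fields, with $k/n$ large. A static Hamiltonian on $n$ spins $1/2$ has only $4^n$ parameters, which is too few. Theorem~\ref{thm: lla} is as far as we get in that case.

\subsection{Earlier Mathematical Work}
The status of the problem is reviewed in \cite{Huveneers,SS}. Localization is known near the bottom of the spectrum of the XXZ chain \cite{EK} and in the quantum sun model \cite{DHa}. The argument for driven chains in \cite{ADH} assumes an analogue of limited level attraction. We know of no earlier counterexample to MBL in the settings considered here.

Several of our tools are borrowed. Conserved spins that program a translation invariant Hamiltonian are used in \cite{NW}. Special states have been embedded in thermal and in localized spectra in \cite{SM,SMN}. Our doublet consists of the edge modes of a Su--Schrieffer--Heeger chain \cite{SSH}, placed in Fock space; chiral zero modes of disordered spin chains are studied in \cite{CSS,JWAP}. Cancelling Taylor coefficients of an unknown parameter by driving is familiar from quantum control \cite{LK}. Transport from polynomially bounded solutions at a single energy goes back to \cite{DT}, and we use the perfect state transfer of \cite{CDEL}. The new ingredient is the iteration described in Section~\ref{sec: outline}.

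\section{Model and Main Results}

\subsection{Model}
Each site of $\Lambda_L=\{1,\dots,L\}$ carries a spin $S$, and we set $Z=S^z/S$. The Hamiltonian is
\begin{equation}\label{eq: H}
H(t)\;=\;\sum_{x=1}^L\theta_xZ_x+\sum_{\substack{I\subset\Lambda_L\\ \text{interval}}}W_I(t),
\end{equation}
where $(\theta_x)_{x\ge1}$ are i.i.d.\ and uniform in $[0,1]$. By an \emph{interaction} we mean a translation invariant family of hermitian operators $W_I$, supported on the finite intervals $I\subset\Z$, that depends neither on $\theta$ nor on $L$. It is either static or continuous and $T$-periodic in time. For $S=1/2$, static interactions with $\|W_I\|\le\gamma^{|I|}$ belong to the class of \cite{DGHP}, with coupling $2\gamma$ in their notation.

Throughout, $0<\gamma\le1/2$ and $\kappa=\log_2(1/\gamma)$. Constants $C,c>0$ may depend on $\gamma$, $S$ and $T$ only, and may change from line to line. We write $\cU(t)$ for the propagator and $O(t)=\cU(t)^\dagger O\,\cU(t)$.

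\subsection{Result on Many-Body Localization}

\begin{theorem}\label{thm: driven}
Let $S=1/2$, and let $\gamma$ and $T>0$ be arbitrary. There exist a $T$-periodic interaction with
\[
\sup_t\|W_I(t)\|\;\le\;(\gamma/|I|)^{|I|}
\]
and a sequence $\ell_L=(\log L)^{1+o(1)}$ such that the following holds almost surely for all large $L$. There are operators $O,O'$ of norm one, supported within distance $\ell_L$ of the left and right end of the chain respectively, and a multiple $t\le e^{\ell_L}$ of $T$, such that
\[
\|[O,O'(t)]\|\;\ge\;1 .
\]
\end{theorem}

For a unitary $U$, let $\eta(U)$ be the least $\eta$ with the following property: whenever $O$ is supported on an interval $I$, both $UOU^\dagger$ and $U^\dagger OU$ are within $\eta\|O\|$ of an operator supported within distance $L/20$ of $I$. The locality property of \cite[Theorem~1]{DGHP} gives $\eta(U)\le Ce^{-cL}$. Even stretched exponential bounds are ruled out here:

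\begin{corollary}\label{cor: no MBL}
For the interaction of Theorem~\ref{thm: driven}, almost surely for all large $L$, every unitary $U$ such that $U^\dagger\cU(T)U$ is diagonal in the $Z$-basis satisfies $\eta(U)\ge e^{-2\ell_L}$.
\end{corollary}

\subsection{Result on Heat Conduction}
For a static interaction, let
\[
H_{\rm tot}\;=\;H_{B,l}+V_l+H+V_r+H_{B,r}.
\]
Here $H_{B,l},H_{B,r}$ act on two finite-dimensional baths. The couplings $V_l,V_r$ are hermitian, have norm at most $2$, and act on the corresponding bath and on the two outermost sites. Let $H_l$ be the sum of $H_{B,l}$, $V_l$ and the terms of $H$ whose support starts in $[1,L/2]$. The current is $\mathsf J=\ii[H_{\rm tot},H_l]$, and
\[
\langle\mathsf J\rangle_{\rm ne}\;=\;\limsup_{t\to\infty}\ \sup_{\rm baths}\ \sup_{\varrho}\ \frac1t\int_0^t\mathrm{Tr}[\varrho\,\mathsf J(s)]\,ds ,
\]
with $\varrho$ a density matrix. This is the definition of \cite{DGHP}, except that the couplings there have the product form $V\otimes X_1$, $V\otimes X_L$ and norm at most one.

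\begin{theorem}\label{thm: heat}
Let $S\ge1000\,(\log_2\gamma)^2$ be an integer. There exist a static interaction with $\|W_I\|\le\gamma^{|I|}$ and a constant $C$ such that, for all large $L$ and with probability at least $1-3L^{-3}$,
\[
\langle\mathsf J\rangle_{\rm ne}\;\ge\;L^{-C}.
\]
\end{theorem}

By the Borel--Cantelli lemma, this bound holds almost surely for all large $L$. It is incompatible with the exponentially small current that characterizes MBL.

\subsection{Result on Level Attraction}
Limited level attraction \cite{Imbrie} asserts that, for some $\nu>0$ and $C<\infty$, the smallest level spacing of a chain of length $L$ is less than $\delta$ with probability at most $C^L\delta^\nu$, for all $L$ and $\delta$.

\begin{theorem}\label{thm: lla}
Let $S=1/2$ and let $\gamma$ be arbitrary. There is a static interaction with $\|W_I\|\le\gamma^{|I|}$ such that, for all large $L$:
\begin{enumerate}
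\item With probability at least $\gamma^{L^2}$, the smallest level spacing of $H$ is less than $\exp(-2^{L/4})$. Hence limited level attraction fails for all $\nu$ and $C$.
\item With probability at least $\gamma^{9(\log_2L)^2}$, $H$ has an eigenvector in which
\[
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\;\ge\;1/2
\]
for two operators of norm one, supported within distance $C\log L$ of opposite ends of the chain.
\end{enumerate}
\end{theorem}

\begin{remark}
Imbrie's assumption concerns a specific model with random couplings, about which we say nothing. His bound on eigenstate correlations at distance $L$ allows an exceptional probability $\gamma^{c(\log L)^2}$. Item 2 shows that exceptional events of this size do occur for general interactions.
\end{remark}

\section{Outline of the Paper}\label{sec: outline}

A long chain contains small groups of spins with unusually weak fields, separated by some large distance $d$. We call them \emph{cores}. If each core has two levels whose splitting is much smaller than $\gamma^d$, a term of strength $\gamma^d$ couples consecutive cores resonantly. The splitting depends on the fields, which the interaction does not know.

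We let the spins next to a core be conserved, and we choose a state in which they hold the binary digits of its fields. This \emph{record} is at first of little use. A term that reads $r$ digits has strength at most $\gamma^r$, but it knows the fields only up to $2^{-r}$.

The situation changes if the splitting is flat. Suppose that it vanishes to order $k$ at the point given by the first $r$ digits. At the point given by $2r$ digits, its derivatives of order less than $k-q$ are then $O(2^{-qr})$. If $q$ is a large multiple of $\kappa$, a term that reads $2r$ digits is strong enough to remove them. Each doubling of the record thus costs $q$ orders of vanishing, and a zero of order $k$ can be followed for about $2^{k/q}$ digits. For large $k$, this exceeds the distance between cores.

We need a zero of high order, and enough parameters to adjust its Taylor coefficients. A single large spin provides both (Section~\ref{sec: spin}). For spin $1/2$, the zero comes from a chain in Fock space (Section~\ref{sec: doublet}) and the parameters come from the harmonics of the drive (Section~\ref{sec: tracking}). The theorems are proven in Section~\ref{sec: proofs}. Section~\ref{sec: spin} is independent of Sections~\ref{sec: doublet} and~\ref{sec: tracking} and has its own values of the parameters.

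\section{Technical Preliminaries}\label{sec: prelim}

For $u\in[0,1)$ let $[u]_r=2^{-r}\lfloor2^ru\rfloor$, applied componentwise to vectors. On $\C^n$, $|\cdot|$ is the maximum norm. For a polynomial $f$, we write $\|f\|_\xi$ for the sum of the absolute values of its Taylor coefficients at $\xi$.

\subsection{Controlled Terms}
All our terms have the form $\Pi\otimes\sum_\sigma\kb\sigma\sigma\otimes O_\sigma$. The operator $\Pi$ is a diagonal projection that checks for one or two \emph{headers}, $\sigma$ runs over the configurations of some record sites, and the hermitian operator $O_\sigma$ acts on one or two cores. The norm of such a term is at most $\max_\sigma\|O_\sigma\|$. We specify it by giving $O_\sigma$.

\subsection{Stations for Spin $1/2$}
Write $Z|s\rangle=(-1)^s|s\rangle$ for $s\in\{0,1\}$, and fix a large integer $n_0$. A \emph{station of type $n\ge n_0$} at $x$ begins with the header $0\,1^n\,0$ on $[x,x+n+1]$. It continues with data sites $x+n+2j$, $j=1,2,\dots$, each followed by a site in state $0$. The first $n$ data sites are the core, which ends at $x+3n$. Further data sites, if any, are the record. Headers of different types at the same position are orthogonal.

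Place disjoint stations in the chain, fix their records, and put all other sites in state $0$. Whatever the state of the cores, there is then no header of any type other than those we placed. The resulting \emph{sector} is therefore invariant, and only the terms attached to our headers act on it. The fields outside the cores contribute a constant, which we omit.

\section{Zero Modes for Large Spins}\label{sec: spin}

Here $S\ge1000\kappa^2$ is an integer. We set
\begin{gather*}
k=\lfloor(S-1)/2\rfloor,\qquad q=\lceil4\kappa\rceil,\qquad r_\ell=2^{\ell+1}\lceil\log_2k\rceil,\qquad \ell_*=\lfloor k/q\rfloor-1,\\
r=r_{\ell_*},\qquad \mu=\gamma^4/8,\qquad p=\mu2^{-r_0},\qquad\delta=4\cdot2^{-qr}.
\end{gather*}
Since $k\ge499\kappa^2$, we have $\ell_*\ge4\sqrt k-2\ge6+2\log_2k+4\kappa\ge\log_2(2/p)$. Hence $r\ge2/p$, and
\begin{equation}\label{eq: delta}
\delta\;\le\;\gamma^{4r-2}\;\le\;\gamma^{r+6+2/p}.
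\end{equation}

\subsection{Following a Zero of a Polynomial}
Let $0\le u<2^{-r_0}$ and $u_\ell=[u]_{r_\ell}$, so that $u_0=0$. Put $P_0(z)=z^k$. For $1\le\ell\le\ell_*$, obtain $P_\ell$ from $P_{\ell-1}$ by deleting the terms of degree less than $k-\ell q$ in its Taylor expansion at $u_\ell$. Then $P_\ell$ is real and monic of degree $k$, and it depends only on the first $r_\ell$ digits of $u$.

\begin{lemma}\label{lem: poly}
We have $\|P_\ell-P_{\ell-1}\|_0\le4\gamma^{r_\ell}$ and $|P_{\ell_*}(u)|\le\delta/2$.
\end{lemma}

\begin{proof}
Let $h_\ell=u_\ell-u_{\ell-1}\in[0,2^{-r_{\ell-1}})$. As $k\le2^{r_0/2}$, we have $kh_\ell\le2^{-r_\ell/4}\le1/2$ and $ku\le1/2$. Moving the center of expansion by $h$ multiplies the norm by at most $(1+h)^k$, and deleting terms decreases it. Hence $\|P_\ell\|_{u_\ell}\le e^{ku}\le2$.

The polynomial $P_{\ell-1}$ contains only powers $(z-u_{\ell-1})^j$ with $j\ge k-(\ell-1)q$. When such a power is expanded at $u_\ell$, the deleted part has norm at most
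\[
\sum_{s>q}\binom jsh_\ell^s\;\le\;(kh_\ell)^q\;\le\;\gamma^{r_\ell}.
\]
So $\|P_\ell-P_{\ell-1}\|_{u_\ell}\le2\gamma^{r_\ell}$, and moving the center to $0$ costs a factor $2$. Finally, $P_{\ell_*}$ vanishes to order at least $q$ at $u_{\ell_*}$, and $|u-u_{\ell_*}|\le2^{-r}$.
\end{proof}

\subsection{The Interaction}
Let $S^z|m\rangle=m|m\rangle$. We use two \emph{channels} $\alpha=\pm$. For $1\le j\le k$, let $m=j$ if $\alpha=+$ and $m=k+j$ if $\alpha=-$, and set
\[
a_j=\frac{|m\rangle+|-m\rangle}{\sqrt2},\qquad b_j=\frac{|m\rangle-|-m\rangle}{\sqrt2},\qquad w_j=\frac mS .
\]
The index $\alpha$ is left implicit. Then $Za_j=w_jb_j$, $Zb_j=w_ja_j$ and $1/3\le w_k\le1$. Let $\sP_\alpha$ project on the span of the $2k$ vectors of channel $\alpha$. For a real polynomial $Q(z)=\sum_{j=1}^kc_jz^{j-1}$, put
\[
K_\alpha[Q]\;=\;\mu w_k\sum_{j=1}^kc_j\big(\kb{a_j}{b_k}+\hc\big),\qquad \|K_\alpha[Q]\|\le\mu\|Q\|_0 .
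\]

A header is now a single site $x$ in the state $|S\rangle$, and its core is the site $x+1$. The record consists of two switches at $x+2,x+3$ and of $r$ digits after them, all in the states $|0\rangle,|1\rangle$. The terms attached to a header at $x$ are:
\begin{enumerate}
\item[(a)] On $[x,x+1]$: $\ \sum_\alpha\big(\alpha\mu\sP_\alpha-\mu\sum_{j<k}w_j(\kb{a_{j+1}}{b_j}+\hc)\big)$.
\item[(b)] On $[x,x+3]$: $\ \sum_\alpha K_\alpha[\chi_\alpha]$. The constant $\chi_\alpha$ is $1$ if switch $\alpha$ is in state $|1\rangle$, and $\delta$ otherwise.
\item[(c)] On $[x,x+3+r_\ell]$, for $1\le\ell\le\ell_*$: $\ \sum_\alpha K_\alpha[P_\ell-P_{\ell-1}]$, computed from the first $r_\ell$ digits. It is zero if these sites do not spell a number less than $2^{-r_0}$.
\item[(d)] On $[x,x'+1]$, for $x'\ge x+r+4$, provided there is a header at $x'$ and none strictly between $x+1$ and $x'$:
\[
-\gamma^{x'-x+2}\sum_\alpha\big(\kb0{b_k}_{x+1}\otimes\kb{a_1}0_{x'+1}+\hc\big).
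\]
\end{enumerate}
These terms have distinct lengths, so Lemma~\ref{lem: poly} gives $\|W_I\|\le\gamma^{|I|}$.

\subsection{Construction of the Zero Modes}
Let $x_0=1$, and let $x_{i+1}$ be the least $x\ge x_i+r+4$ with $\theta_{x+1}<p$. The variables $G_i=x_{i+1}-x_i-r-4$ are i.i.d.\ and geometric, with $\mathbb Ee^{pG_i/2}\le2$. By Markov's inequality and a union bound, with probability at least $1-3L^{-3}$,
\[
G_i+\dots+G_{i+m-1}\;\le\;\frac2p(m+4\log L)\qquad\text{for all }i\le L,\ m\ge1 .
\]
We work on this event. Let $M$ be the last index with $x_M\le L-r-5$, and redefine $x_{M+1}=L-1$. This increases the last gap by at most $r+4$. With $J_i=\gamma^{x_{i+1}-x_i+2}$, the bound \eqref{eq: delta} gives
\begin{equation}\label{eq: gaps}
(J_iJ_{i+1}\cdots J_{i+m-1})^{-1}\;\le\;\delta^{-m}L^C\qquad(0\le i\le i+m-1\le M).
\end{equation}

Put headers at $x_0,\dots,x_{M+1}$. For $1\le i\le M$, write in the $i$-th record the digits of $u^{(i)}=\theta_{x_i+1}/\mu<2^{-r_0}$. The switches of these records are chosen below. All other sites outside the cores are in state $|0\rangle$. We consider states in which exactly one core is in the range of some $\sP_\alpha$ and the others are in $|0\rangle$. As $2k<S$, a core never looks like a header, and these states form an invariant subspace. Again we omit the constant energy of the frozen sites.

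The cores $0$ and $M+1$, at sites $2$ and $L$, serve as ports. Let $V_l^0$ and $V_r^0$ be the operators on these two sites that cancel the field and the terms (a), (b) acting there, except for $\sum_\alpha\alpha\mu\sP_\alpha$. Their norms are at most $3/2$, and no term (c) acts on the ports.

Let $\pl_\alpha$ be the state $b_k$ of core $0$, and let $\pr_\alpha$ be the state $a_1$ of core $M+1$. Together with the states $a_j,b_j$ of channel $\alpha$ in the cores $1,\dots,M$, they span an invariant subspace of $H+V_l^0+V_r^0$. We write the restriction to it as $\alpha\mu+h_\alpha$.

\begin{proposition}\label{prop: modes}
The switches can be chosen so that, for $\alpha=\pm$, there are a number $\omega_\alpha\in[2,L^C]$ and real vectors $\psi_\alpha,\phi_\alpha$ of norm at most $L^C$ with
\begin{align*}
h_\alpha\psi_\alpha&=-\pl_\alpha,&\langle\pl_\alpha,\psi_\alpha\rangle&=0,&\langle\pr_\alpha,\psi_\alpha\rangle&=\omega_\alpha,\\
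h_\alpha\phi_\alpha&=-\pr_\alpha/\omega_\alpha,&\langle\pl_\alpha,\phi_\alpha\rangle&=1,&\langle\pr_\alpha,\phi_\alpha\rangle&=0 .
\end{align*}
\end{proposition}

\begin{proof}
Fix $\alpha$, and let $\chi_i\in\{1,\delta\}$ be the constant selected by its switch in record $i$. With the polynomial $P_{\ell_*}$ of that record, put
\[
g_i\;=\;\mu w_k\big(P_{\ell_*}(u^{(i)})+\chi_i\big).
\]
By Lemma~\ref{lem: poly}, $c_0\chi_i\le g_i\le\chi_i$ with $c_0=\mu/6$. Also $J_i\le c_0$. Define successively
\[
y_1=1/J_0,\qquad y_{i+1}=g_iy_i/J_i,
\]
choosing $\chi_i=1$ if $y_i<1/(c_0\delta)$ and $\chi_i=\delta$ otherwise. In the first case $y_{i+1}\ge y_i$, and in the second $y_{i+1}\ge1/J_i$. So $y_i\ge2$ for all $i$.

Given $i'$, let $i<i'$ be the last index with $\chi_i=1$. Then \eqref{eq: gaps} gives
\[
y_{i'}\;\le\;(c_0\delta)^{-1}\,\delta^{i'-i-1}(J_i\cdots J_{i'-1})^{-1}\;\le\;L^C .
\]
If there is no such index, the same bound follows by starting from $y_1$. Set $\omega_\alpha=y_{M+1}$ and $y_i'=1/(J_iy_{i+1})$. Then $y_0'=1$, $y_i'\le L^C$ and $g_iy_i'=J_{i-1}y_{i-1}'$.

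In core $i$, abbreviate $u=u^{(i)}$ and write $P_{\ell_*}(z)+\chi_i=z^k+\sum_jc_jz^{j-1}$, where $\sum_j|c_j|\le2$. Let $\psi_\alpha$ have amplitude $u^{j-1}y_i$ on $a_j$, and $\omega_\alpha$ on $\pr_\alpha$. The component of $h_\alpha\psi_\alpha$ on $b_j$ is $w_j\mu(u\cdot u^{j-1}-u^j)y_i=0$ for $j<k$. On $b_k$ it is $g_iy_i-J_iy_{i+1}=0$, and on $\pl_\alpha$ it is $-J_0y_1=-1$.

Next put $Q_k=1$ and $Q_{j-1}=uQ_j+c_j$, so that $|Q_j|\le3$ and $\mu w_kQ_0=g_i$. Let $\phi_\alpha$ have amplitude $(w_k/w_j)Q_jy_i'$ on $b_j$, and $1$ on $\pl_\alpha$. The component of $h_\alpha\phi_\alpha$ on $a_j$ is $\mu w_k(uQ_j-Q_{j-1}+c_j)y_i'=0$ for $j\ge2$. On $a_1$ it is $g_iy_i'-J_{i-1}y_{i-1}'=0$, and on $\pr_\alpha$ it is $-J_My_M'=-1/\omega_\alpha$.
\end{proof}

\section{A Doublet in Fock Space}\label{sec: doublet}

We turn to a core of $n$ spins $1/2$. Here and in Section~\ref{sec: tracking}, inequalities are asserted for $n$ large enough. Let $\Omega=2\pi/T$, $0<\mu\le\Omega/2$, and
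\[
\rho=\mu/n^2,\qquad N=2^{n-2},\qquad k=3n^{10}.
\]
We write the fields of the core as $\rho u$ and set $Y(u)=\rho\sum_iu_iZ_i$.

\subsection{The Hamiltonian of a Core}
Let $\sX$ flip all spins of the core, so that $\sX Y\sX=-Y$. Let $f_i$ be the configuration with a single $1$ at position $i$, and let $\bar f_i=\sX f_i$. Among the other configurations choose $N$ disjoint pairs $\{s_j,\sX s_j\}$, and put
\[
a_j=(s_j+\sX s_j)/\sqrt2,\qquad b_j=(s_j-\sX s_j)/\sqrt2 .
\]
The operator $Y$ is diagonal on the $f_i,\bar f_i$, and it exchanges $a_j$ and $b_j$ up to a factor. We work in the span $\mathcal E$ of all these vectors; the operators below vanish on its complement. Define
\[
\sM\;=\;\mu\sum_{j<N}\big(\kb{a_{j+1}}{b_j}+\hc\big)+\mu\sum_{i=1}^n\big(\kb{f_i}{f_i}-\kb{\bar f_i}{\bar f_i}\big).
\]
Its kernel in $\mathcal E$ is spanned by $e_0=a_1$ and $e_1=b_N$, and its other eigenvalues are $\pm\mu$. Moreover $\sX\sM\sX=-\sM$, $\sX e_0=e_0$ and $\sX e_1=-e_1$.

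For $\bm\in\{1,\dots,k\}^n$ let $\nu_i(\bm)=\sum_{i'\le i}m_{i'}(k+1)^{i'-1}$. The integer $\nu_n(\bm)$ determines $\bm$. With $f_0=e_0$, the drive has real parameters $\epsilon$ and $\beta=(\beta_\bm)$:
\begin{align}
A(t)&=\mu\epsilon\sum_{i=1}^n\sum_{m=1}^ke^{\ii m(k+1)^{i-1}\Omega t}\kb{f_i}{f_{i-1}}+\mu\sum_\bm\beta_\bm e^{-\ii\nu_n(\bm)\Omega t}\kb{e_1}{f_n}+\hc,\nonumber\\
W(t;\beta)&=\sM+A(t)-\sX A(-t)\sX .\label{eq: drive}
\end{align}
We extend these affine expressions to complex $u,\epsilon,\beta$ in the domain
\begin{equation}\label{eq: domain}
|u|\le3,\qquad|\epsilon|\le\epsilon_1:=1/(n^2k),\qquad\|\beta\|_1\le1/n .
\end{equation}

\subsection{Floquet Solutions}
Identify $\ell^1(\Z;\mathcal E)$ with the functions $\sum_je^{\ii j\Omega t}\psi_j$. The operator $\sM-\ii\partial_t$ acts on the $j$-th mode as $\sM+j\Omega$. Let $\sP$ project on its kernel, which is spanned by the constant functions $e_0,e_1$. Let $\sG$ be its inverse on the complement, extended by zero, and let $\sV=Y+W-\sM$. On the domain \eqref{eq: domain}, $\|\sG\|\le1/\mu$ and $\|\sV\|\le11\mu/n$. Define
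\[
\Psi_a=(1+\sG\sV)^{-1}e_a,\qquad F(u,\beta)=\mu^{-1}\langle e_1,\sV(1+\sG\sV)^{-1}e_0\rangle ,
\]
where the pairing is with the zeroth Fourier mode. The function $F$ is holomorphic in $(u,\epsilon,\beta)$, bounded by $1$, and real for real arguments. We regard $\mathsf e=(e_0,e_1)$ and $\Psi(t;u)=(\Psi_0(t),\Psi_1(t))$ as maps $\C^2\to\mathcal E$.

\begin{lemma}\label{lem: doublet}
On the domain \eqref{eq: domain}, $\Psi$ is $T$-periodic and $C^1$ in $t$, and
\[
(Y+W(t)-\ii\partial_t)\Psi_a=\mu F\,e_{1-a},\qquad\|\Psi-\mathsf e\|\le C/n,\qquad\|\Psi(t;u)-\Psi(t;u')\|\le C|u-u'| .
\]
Moreover $|F(u,0)|\le(|u|/3)^N$. If $\epsilon=\beta=0$, then $\Psi$ does not depend on $t$.
\end{lemma}

\begin{proof}
From $\Psi_a=e_a-\sG\sV\Psi_a$ we get $(\sM-\ii\partial_t+\sV)\Psi_a=\sP\sV\Psi_a$, which also gives the regularity. The involution $\psi(t)\mapsto\sX\psi(-t)$ anticommutes with $\sG$ and $\sV$, hence with $\sV(1+\sG\sV)^{-1}$. It has $e_0$ and $e_1$ as eigenvectors, so the two diagonal matrix elements vanish. The two off-diagonal elements agree, because $\sG$ and $\sV$ are symmetric matrices in the Fourier basis. This proves the identity. The two estimates follow from the Neumann series and the resolvent identity.

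Expand $F$ as a sum over paths on the vectors $a_j,b_j,f_i,\bar f_i$, each carrying a Fourier index. If $\beta=0$, a path from $e_0$ to $e_1$ must cross every edge $\{a_j,b_j\}$, and only $Y$ has matrix elements on these edges. So $F(\cdot,0)$ vanishes to order $N$ at $u=0$, and the Schwarz lemma gives the bound. The last claim is clear.
\end{proof}

\subsection{Dependence on the Drive}
Let $y_i(u)=\rho(\sum_{i'}u_{i'}-2u_i)$ be the eigenvalue of $Y$ on $f_i$, and put
\[
\Phi_\bm(u)\;=\;2\prod_{i=1}^n\frac{-\mu}{\mu+\Omega\nu_i(\bm)+y_i(u)} .
\]
From now on $B=2^{n^{13}}$ and $\epsilon=B^{-4}$, except in the proof of Theorem~\ref{thm: lla}.

\begin{lemma}\label{lem: linear}
Let $E(u,\beta)=F(u,\beta)-F(u,0)-\epsilon^n\sum_\bm\beta_\bm\Phi_\bm(u)$. For $|u|\le3$ and $\|\beta\|_1,\|\beta'\|_1\le\epsilon^{n+1}$,
\[
|E(u,\beta)-E(u,\beta')|\;\le\;B\epsilon^{n+1}\|\beta-\beta'\|_1 .
\]
\end{lemma}

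\begin{proof}
We first show that $\partial_{\beta_\bm}F(u,0)=\epsilon^n\Phi_\bm(u)+O(\epsilon^{n+1})$ as a power series in $\epsilon$. A contributing path uses one edge of weight $\beta_\bm$. It must therefore traverse one of the two branches $e_0,f_1,\dots,f_n,e_1$ and $e_0,\bar f_1,\dots,\bar f_n,e_1$, which takes at least $n$ factors $\epsilon$.

Suppose that there are exactly $n$ such factors. Then the traversal is monotone, and the Fourier index is zero before and after it. As $\sG$ has no matrix elements at $e_0,e_1$ with index zero, the traversal is the whole path. The index returns to zero only if the successive harmonics are those labelled by $\bm$. Summing over insertions of $Y$, the first branch contributes $\epsilon^n\Phi_\bm/2$. The second contributes the same, by the involution used above.

By Cauchy's estimate, $|\partial_{\beta_\bm}F|\le2n$ for $\|\beta\|_1\le1/(2n)$ and $|\epsilon|\le\epsilon_1$. Applying it again in $\beta$ and in $\epsilon$, we get
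\[
|\partial_{\beta_\bm}E|\;\le\;8n^2\|\beta\|_1+4n(\epsilon/\epsilon_1)^{n+1}\;\le\;B\epsilon^{n+1}.\qedhere
\]
\end{proof}

\section{Tracking the Disorder}\label{sec: tracking}

Let $w(m)=(\gamma/m)^m$ and $\mu=w(3n+1)/2$, so that $\rho\ge e^{-Cn\log n}$. For $\xi\in[0,1]^n$ and $j\le k$, let $\cT_\xi^jf$ be the Taylor polynomial of $f$ at $\xi$ of degree less than $j$. For holomorphic $f$, Cauchy's estimate gives
\begin{equation}\label{eq: cauchy}
\|\cT_\xi^jf\|_\xi\;\le\;k^n\sup_{|u|\le2}|f(u)|\;\le\;B\sup_{|u|\le2}|f(u)| .
\end{equation}

\subsection{Prescribing Taylor Coefficients}

\begin{lemma}\label{lem: interpolation}
For $\xi\in[0,1]^n$ there is a real linear map $\mathcal R_\xi$, defined on polynomials $Q$ of degree less than $k$, such that
\[
\cT_\xi^k\sum_\bm(\mathcal R_\xi Q)_\bm\Phi_\bm=Q,\qquad\|\mathcal R_\xi Q\|_1\le B\|Q\|_\xi .
\]
\end{lemma}

\begin{proof}
Use the coordinates $z_i=y_i(u)-y_i(\xi)$. Since
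\[
u_i-\xi_i=\frac1{2\rho}\Big(\frac1{n-2}\sum_{i'}z_{i'}-z_i\Big),
\]
this multiplies the norm of $Q$ by at most $(2/\rho)^k$. It thus suffices to treat a monomial $\prod_iz_i^{d_i}$ with all $d_i<k$.

Fix $i$ and $m_1,\dots,m_{i-1}$. As $m=m_i$ varies, the $i$-th denominator of $\Phi_\bm$ is $\lambda_m+z_i$. The $k$ numbers $\lambda_m$ lie in $[\Omega,C(k+1)^n]$ and are at least $\Omega$ apart. Let $D(z)=\prod_m(\lambda_m+z)$, and let $\widetilde D$ be the part of $z^{d_i}D(z)$ of degree less than $k$. Partial fractions give
\[
\sum_m\frac{c_m}{\lambda_m+z}\;=\;\frac{\widetilde D(z)}{D(z)}\;=\;z^{d_i}+O(z^k),\qquad c_m=\frac{\widetilde D(-\lambda_m)}{D'(-\lambda_m)},
\]
and $\sum_m|c_m|\le e^{Ckn\log n}$. Take the coefficient of $\Phi_\bm$ to be $\frac12(-\mu)^{-n}$ times the product over $i$ of these numbers $c_{m_i}$. Summing over $m_n$, then over $m_{n-1}$, and so on, we obtain the monomial up to terms of degree at least $k$. The total cost is $e^{Ckn^2\log n}\le B$.
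\end{proof}

\begin{lemma}\label{lem: correction}
Let $\xi\in[0,1]^n$ and $j\le k$. Let $\beta$ be real, and put $s=2B\epsilon^{-n}\|\cT_\xi^jF(\cdot,\beta)\|_\xi$. If $\|\beta\|_1$ and $s$ are at most $\epsilon^{n+1}/2$, there is a real $\beta'$ with $\|\beta'-\beta\|_1\le s$ such that $\cT^j_\xi F(\cdot,\beta')=0$.
\end{lemma}

\begin{proof}
On the real ball $\|\zeta\|_1\le s$ consider the map
\[
\zeta\;\mapsto\;-\epsilon^{-n}\mathcal R_\xi\cT_\xi^j\big[F(\cdot,\beta)+E(\cdot,\beta+\zeta)-E(\cdot,\beta)\big].
\]
By Lemmas~\ref{lem: linear} and~\ref{lem: interpolation} and by \eqref{eq: cauchy}, its Lipschitz constant is at most $B^3\epsilon\le1/2$. Its value at $0$ has norm at most $s/2$. It therefore has a fixed point $\zeta$, and $\beta'=\beta+\zeta$ has the required property.
\end{proof}

\subsection{Following the Zero}
Set
\[
q=n^6,\qquad r_\ell=2^{\ell-1+\lceil n/2\rceil},\qquad r=r_{\ell_*}=2^{n^4+n^3},\qquad k_\ell=k-\ell q .
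\]
The third relation defines $\ell_*\le2n^4$, so that $k_{\ell_*}\ge n^{10}$.

\begin{proposition}\label{prop: tracking}
For $u\in[0,1)^n$ there are real vectors $\beta_0=0,\beta_1,\dots,\beta_{\ell_*}$, with $\beta_\ell$ depending only on $\xi_\ell=[u]_{r_\ell}$, such that
\[
\|\beta_\ell-\beta_{\ell-1}\|_1\le2^{-qr_\ell/4},\qquad F(\xi_{\ell_*},\beta_{\ell_*})=0,\qquad|F(u,\beta_{\ell_*})|\le2^{-n^{10}r}.
\]
\end{proposition}

\begin{proof}
We construct $\beta_\ell$ inductively so that $F(\cdot,\beta_\ell)$ vanishes to order $k_\ell$ at $\xi_\ell$. We claim that, before step $\ell$,
\begin{equation}\label{eq: jet}
\|\cT^{k_\ell}_{\xi_\ell}F(\cdot,\beta_{\ell-1})\|_{\xi_\ell}\;\le\;B\,2^{-qr_\ell/2}.
\end{equation}
For $\ell=1$, Lemma~\ref{lem: doublet} and \eqref{eq: cauchy} give the bound $B(2/3)^N$. This suffices, as $N/(qr_1)\to\infty$.

For $\ell\ge2$ let $h=2^{-r_{\ell-1}}$, so that $|\xi_\ell-\xi_{\ell-1}|\le h$. The Schwarz lemma on the unit polydisc around $\xi_{\ell-1}$ bounds $|F(\cdot,\beta_{\ell-1})|$ by $(2h)^{k_{\ell-1}}$ on the polydisc of radius $h$ around $\xi_\ell$. Each Taylor coefficient at $\xi_\ell$ of order less than $k_\ell$ is therefore at most $2^kh^q$. Since $k^n2^k\le B$, this proves \eqref{eq: jet}.

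Now $2B^2\epsilon^{-n}\le2^{n^{15}}\le2^{qr_\ell/4}$ and $\sum_\ell2^{-qr_\ell/4}\le\epsilon^{n+1}/2$. So Lemma~\ref{lem: correction} applies and yields $\beta_\ell$ with the stated bound. It depends only on $\xi_\ell$, which determines the earlier centers. The last estimate is the Schwarz lemma at $\xi_{\ell_*}$.
\end{proof}

Let $\xi=\xi_{\ell_*}$ and $\beta=\beta_{\ell_*}$. By Lemma~\ref{lem: doublet}, the columns of $\Psi(t;\xi)$ solve a Schr\"odinger equation exactly. Their Gram matrix $\Gamma=1+O(1/n)$ is thus constant in time. Put
\[
\cI(t)=\Psi(t;\xi)\Gamma^{-1/2},\qquad\widetilde\cI(t)=\Psi(t;u)\Gamma^{-1/2}.
\]
Then $\cI(t)$ is a periodic isometry that depends only on the first $r$ digits of $u$, and
\begin{equation}\label{eq: frames}
\|\widetilde\cI-\cI\|\le C2^{-r},\qquad\big\|(Y(u)+W(t;\beta)-\ii\partial_t)\widetilde\cI\big\|\le C2^{-n^{10}r}.
\end{equation}

\section{Proof of Main Theorems}\label{sec: proofs}

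\subsection{Transfer Through the Driven Chain}

\begin{proof}[Proof of Theorem~\ref{thm: driven}]
\emph{The interaction.} For each $n\ge n_0$ we use the parameters of Section~\ref{sec: tracking}, together with $d=n^2r$ and $J=w(2d)$. The record of a station of type $n$ lists the first $r$ digits of $n+1$ numbers $u_1,\dots,u_n,v$: all first digits, then all second digits, and so on. For $r'\ge r_1$, the digits up to order $r'$ lie in the first $3nr'$ sites of the station. The terms attached to a header of type $n$ at $x$ are:
\begin{enumerate}
\item[(a)] $W(t;0)$ from \eqref{eq: drive}, acting on the core.
\item[(b)] $W(t;\beta_\ell)-W(t;\beta_{\ell-1})$ for $1\le\ell\le\ell_*$, reading the digits up to order $r_\ell$.
\item[(c)] For each $x'$ with $|x'-x-d|\le d/4$, provided there is a header of type $n$ at $x'$:
\[
Jv\,(\cI\otimes\cI')\,\tau\,(\cI\otimes\cI')^\dagger,\qquad\tau=\kb{01}{10}+\kb{10}{01}.
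\]
The isometries $\cI(t),\cI'(t)$ are computed from the two records, and $v$ is read from the left one.
\end{enumerate}
Each term is assigned to the interval from $x$ to the last site it involves. For given $n$ these intervals have distinct lengths, and different $n$ give orthogonal headers. It thus suffices to bound each term.

Term (a) has norm at most $2\mu=w(3n+1)$. For $m\le2d$ we have $w(m)\ge2^{-2n^4m}$. Hence term (b) has norm at most $4\mu2^{-qr_\ell/4}\le w(3nr_\ell)$. Term (c) has length at most $2d$ and norm at most $w(2d)$. As $w$ is decreasing, $\|W_I(t)\|\le w(|I|)$. We also note that $J\ge2^{-4n^6r}$.

\emph{The sector.} Given $L$, define $n$ by $2^{(n-1)^4}<\log_2L\le2^{n^4}$, and put $\ell_L=4n^6r$. Then $\ell_L=(\log L)^{1+o(1)}$. Divide the chain into $M=\lfloor L/d\rfloor$ cells of length $d$, with a remainder at the right end.

The first quarter of a cell contains at least $r$ positions for a station whose cores are disjoint. At each of them, all core fields are less than $\rho$ with probability $\rho^n$. Since
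\[
\rho^nr\;\ge\;e^{-Cn^2\log n}\,2^{n^3}\log_2L\;\ge\;4\log L,
\]
every cell contains such a position with probability at least $1-L^{-3}$. By the Borel--Cantelli lemma this holds almost surely for all large $L$.

Place one station at such a position in each cell. In the $i$-th record write the digits of its rescaled fields $u$, and those of
\[
v_i\;=\;\lambda\sqrt{i(M-i)}/M .
\]
Here $\lambda\in[1/2,1]$ is chosen so that $t_*=\pi M/(2\lambda J)$ is a multiple of $T$. Then $t_*\le e^{\ell_L}$. In the resulting sector, the terms (a) and (b) sum to $W(t;\beta_{\ell_*})$ on each core, and the terms (c) link consecutive cores only.

\emph{The dynamics.} Let $h=J\sum_{i<M}v_i\tau_{i,i+1}$ on $(\C^2)^{\otimes M}$. It annihilates $|0\dots0\rangle$. On states with a single $1$ it is $2\lambda J/M$ times the operator $S^x$ of a spin $(M-1)/2$. Hence $e^{-\ii ht_*}$ maps $|10\dots0\rangle$ to $|0\dots01\rangle$, up to a phase \cite{CDEL}.

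Let $\cI=\bigotimes_i\cI_i$ and $\widetilde\cI=\bigotimes_i\widetilde\cI_i$. Since $M2^{-r}\le1$, the bounds \eqref{eq: frames} give $\|\widetilde\cI\|\le C$ and $\|\widetilde\cI-\cI\|\le CM2^{-r}$. The $i$-th link, applied to $\cI_i\otimes\cI_{i+1}$, gives exactly $(\cI_i\otimes\cI_{i+1})J[v_i]_r\tau$. Using \eqref{eq: frames} for the two factors involved, and $2^{-n^{10}r}\le J2^{-r}$ for the terms within the cores, we get
\[
\big\|(H(t)-\ii\partial_t)\big(\widetilde\cI(t)e^{-\ii ht}\big)\big\|\;\le\;CMJ2^{-r}.
\]
Duhamel's formula and periodicity yield, up to the phase due to the frozen sites,
\[
\big\|\cU(t_*)\cI(0)-\cI(0)e^{-\ii ht_*}\big\|\;\le\;CM^22^{-r}\;=\;o(1).
\]

Let $O$ be the unitary on the first core that equals $\cI_1(0)X\cI_1(0)^\dagger$ on the range of $\cI_1(0)$, with $X$ the Pauli matrix, and is the identity on the complement. Let $O'=\cI_M(0)Z\cI_M(0)^\dagger$ and $\varphi=\cI(0)|0\dots0\rangle$. The expectation of $O'(t_*)$ is $1-o(1)$ in $\varphi$, and $-1+o(1)$ in $O\varphi$. Hence $\|[O,O'(t_*)]\|\ge2-o(1)$. Both cores are within $2d\le\ell_L$ of the respective ends.
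\end{proof}

\begin{remark}
The sites outside the stations may hold any configuration without $n_0$ consecutive ones, and the stations fill a fraction $O(1/n)$ of the chain. The same transfer therefore occurs in at least $2^{(1-2/n_0)L}$ orthogonal sectors. We are free to take $n_0$ as large as we like.
\end{remark}

\subsection{Non-Locality of the Diagonalizing Unitary}

\begin{proof}[Proof of Corollary~\ref{cor: no MBL}]
The Lieb--Robinson bound for time-dependent, exponentially decaying interactions \cite{NSY} gives $\eta(\cU(T))\le Ce^{-cL}$. Put $\eta=\eta(U)+\eta(\cU(T))$, which we may assume to be at most $1$. Let $D=U^\dagger\cU(T)U$, $I=[1,L/5]$ and $I'=[4L/5,L]$.

Let $X_A$ flip the spins in a set $A$, and let $\sigma^A$ be the flipped configuration. If $A\subset I$, then $D^\dagger X_AD$ is within $C\eta$ of an operator supported away from $I'$. Its commutator with $X_{A'}$, for $A'\subset I'$, is thus at most $C\eta$. In terms of the eigenvalues of $D$, this says
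\[
|D(\sigma)D(\sigma^{A\cup A'})-D(\sigma^A)D(\sigma^{A'})|\;\le\;C\eta .
\]
Take for $A$ and $A'$ the positions of the ones of $\sigma$ in $I$ and $I'$. We obtain $\|D-D_1D_2\|\le C\eta$, with diagonal unitaries
\[
D_1(\sigma)=D(\sigma^{A'}),\qquad D_2(\sigma)=D(\sigma^A)/D(\sigma^{A\cup A'}).
\]
The first acts trivially on $I'$ and the second acts trivially on $I$.

The operators $U^\dagger OU$ and $U^\dagger O'U$ are within $\eta$ of operators supported in $I$ and $I'$. After conjugation by $(D_1D_2)^j$, the second approximant still acts trivially on $I$. Hence $\|[O,O'(jT)]\|\le Cj\eta$ for $j\ge1$, and Theorem~\ref{thm: driven} gives $\eta\ge ce^{-\ell_L}$.
\end{proof}

\subsection{Lower Bound on the Heat Current}

\begin{proof}[Proof of Theorem~\ref{thm: heat}]
We use the interaction of Section~\ref{sec: spin} and Proposition~\ref{prop: modes}. The baths will make one excitation circulate through the two channels, whose energies differ by $2\mu$. Each bath has a basis $|0\rangle,\dots,|K\rangle$, with $H_{B,l}|m\rangle=-2\mu m|m\rangle$ and $H_{B,r}|m\rangle=2\mu m|m\rangle$. Let $R=\sum_{m<K}\kb{m+1}m$ and $b=(\omega_+\omega_-)^{-1/2}\le1/2$, and put
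\[
V_l=V_l^0+b\big(R\otimes\kb{\pl_+}{\pl_-}+\hc\big),\qquad V_r=V_r^0+b\big(\kb{\pr_-}{\pr_+}\otimes R+\hc\big).
\]
The operators between brackets act on the bath and on the port only, so these couplings are admissible. Define
\begin{gather*}
\Phi_+=\psi_++\ii\phi_+,\qquad\Phi_-=\ii b\psi_-+b^{-1}\phi_-,\\
\Psi_K=\sum_{m=0}^{K-1}\big(|m\rangle\otimes\Phi_+\otimes|m\rangle+|m\rangle\otimes\Phi_-\otimes|m+1\rangle\big).
\end{gather*}
Then $\|\Psi_K\|^2=KN_L$, where $N_L=\|\Phi_+\|^2+\|\Phi_-\|^2\le L^C$. On every summand, the bath energies and the channel energy add up to $\mu$. By Proposition~\ref{prop: modes},
\[
h_+\Phi_+=-\pl_+-\ii\omega_+^{-1}\pr_+,\qquad h_-\Phi_-=-\ii b\,\pl_--(b\omega_-)^{-1}\pr_- .
\]
The amplitudes of $\Phi_\pm$ on $\pl_+,\pr_+,\pl_-,\pr_-$ are $\ii$, $\omega_+$, $b^{-1}$, $\ii b\omega_-$. Since $b^2\omega_+\omega_-=1$, the hopping terms in $V_l,V_r$ cancel the four terms above, except at the two ends of the sum. Thus $\|(H_{\rm tot}-\mu)\Psi_K\|\le2$ for every $K$.

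The operator
\[
\mathsf J'=\ii[H_{\rm tot},H_{B,l}]=2\ii\mu b\big(R\otimes\kb{\pl_+}{\pl_-}-\hc\big)
\]
is bounded uniformly in $K$, and $\langle\Psi_K,\mathsf J'\Psi_K\rangle=4\mu(K-1)$. For fixed $t$ and $K\to\infty$, the normalized state $\Psi_K$ becomes stationary on $[0,t]$. The time average of $\mathsf J'$ in this state therefore tends to $4\mu/N_L$.

Finally, $\mathsf J-\mathsf J'$ is the time derivative of $H_l-H_{B,l}$, whose norm is at most $CL$. The two time averages differ by at most $CL/t$. Letting $t\to\infty$ gives $\langle\mathsf J\rangle_{\rm ne}\ge4\mu/N_L\ge L^{-C}$.
\end{proof}

\subsection{Level Attraction and Long-Range Resonances}

\begin{proof}[Proof of Theorem~\ref{thm: lla}]
We use Section~\ref{sec: doublet} with $\epsilon=\beta=0$, $\Omega=1$ and $\mu=\mu_n=\gamma^{3n+1}$. The stations have no records. To a header of type $n$ we attach $\sM$, acting on its core.

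For each large $m$ let $n(m)=\lceil\log_2(\kappa m)\rceil+2$. On every interval of length $m$ we add the term $\gamma^m(\mathsf e\otimes\mathsf e')\tau(\mathsf e\otimes\mathsf e')^\dagger$, with $\tau$ as above. It is conditioned on a header of type $n(m)$ at the left end, and on a header of type $n(m)+1$ whose core ends at the right end. Terms on the same interval have orthogonal left headers, so $\|W_I\|\le\gamma^{|I|}$.

Call a core of type $n$ good if its fields are less than $\rho$. This has probability $\rho^n\ge\gamma^{4n^2}$. For a good core, Lemma~\ref{lem: doublet} gives
\begin{equation}\label{eq: static}
\|(Y+\sM)\Psi\|\le\mu_n3^{-N},\qquad\|\Psi-\mathsf e\|\le C/n .
\end{equation}

For item 1, place a single station of type $n=\lfloor(L-1)/3\rfloor$. If its core is good, \eqref{eq: static} and the min-max principle give two eigenvalues within $4\mu_n3^{-N}<\exp(-2^{L/4})$ of each other. This happens with probability at least $\gamma^{L^2}$.

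For item 2, let $n=n(L)$ and $J=\gamma^L$. Place stations of types $n$ and $n+1$ at the two ends. Both cores are good with probability at least $\gamma^{9(\log_2L)^2}$. On $\mathcal E\otimes\mathcal E'$, the operator $\sM\otimes1+1\otimes\sM'$ has a four-dimensional kernel. Its other eigenvalues have modulus at least $\mu_{n+1}$, because $\mu_{n+1}\le\mu_n/8$. The fields and the link have norm $o(\mu_{n+1})$. So the restriction of $H$ has exactly four eigenvalues of modulus less than $\mu_{n+1}/2$.

Since $N\ge\kappa L$, the bounds \eqref{eq: static} give
\[
\|H(\Psi\otimes\Psi')-(\Psi\otimes\Psi')J\tau\|\;=\;o(J).
\]
The four eigenvalues are therefore $J,0,0,-J$, up to $o(J)$. The eigenvector of the first is within $o(1)$ of $(e_0\otimes e_1'+e_1\otimes e_0')/\sqrt2$. With $O=\mathsf eZ\mathsf e^\dagger$ and $O'=\mathsf e'Z\mathsf e'^\dagger$, its connected correlation is $-1+o(1)$.
\end{proof}

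\begin{thebibliography}{99}\small
\bibitem{ADH} D.~A.~Abanin, W.~De Roeck, F.~Huveneers, Theory of many-body localization in periodically driven systems, Ann. Phys. 372 (2016) 1.
\bibitem{Anderson} P.~W.~Anderson, Absence of diffusion in certain random lattices, Phys. Rev. 109 (1958) 1492.
\bibitem{BAA} D.~M.~Basko, I.~L.~Aleiner, B.~L.~Altshuler, Metal--insulator transition in a weakly interacting many-electron system with localized single-particle states, Ann. Phys. 321 (2006) 1126.
\bibitem{CSS} C.~P.~Chen, M.~Szyniszewski, H.~Schomerus, Many-body localization of zero modes, arXiv:2001.07653.
\bibitem{CDEL} M.~Christandl, N.~Datta, A.~Ekert, A.~J.~Landahl, Perfect state transfer in quantum spin networks, Phys. Rev. Lett. 92 (2004) 187902.
\bibitem{DT} D.~Damanik, S.~Tcheremchantsev, Power-law bounds on transfer matrices and quantum dynamics in one dimension, Commun. Math. Phys. 236 (2003) 513.
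\bibitem{DGHP} W.~De Roeck, L.~Giacomin, F.~Huveneers, O.~Pro\'sniak, Absence of normal heat conduction in strongly disordered interacting quantum chains, arXiv:2408.04338.
\bibitem{DHa} W.~De Roeck, A.~Hannani, Many-body localization and Poisson statistics in the quantum sun model, arXiv:2506.13511.
\bibitem{DH} W.~De Roeck, F.~Huveneers, Stability and instability towards delocalization in many-body localization systems, Phys. Rev. B 95 (2017) 155129.
\bibitem{EK} A.~Elgart, A.~Klein, Many-body localization for the random XXZ spin chain in fixed energy intervals, arXiv:2602.01441.
\bibitem{GMP} I.~V.~Gornyi, A.~D.~Mirlin, D.~G.~Polyakov, Interacting electrons in disordered wires: Anderson localization and low-$T$ transport, Phys. Rev. Lett. 95 (2005) 206603.
\bibitem{HNO} D.~A.~Huse, R.~Nandkishore, V.~Oganesyan, Phenomenology of fully many-body-localized systems, Phys. Rev. B 90 (2014) 174202.
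\bibitem{Huveneers} F.~Huveneers, Many-body localization: an introduction for mathematicians, arXiv:2609.39462.
\bibitem{Imbrie} J.~Z.~Imbrie, On many-body localization for quantum spin chains, J. Stat. Phys. 163 (2016) 998.
\bibitem{JWAP} B.~Jobst, S.~Warzel, A.~Altland, F.~Pollmann, Localization transition in a spin chain with an exact Fock-space tree, arXiv:2611.21445.
\bibitem{KKS} C.~W.~von Keyserlingk, V.~Khemani, S.~L.~Sondhi, Absolute stability and spatiotemporal long-range order in Floquet systems, Phys. Rev. B 94 (2016) 085112.
\bibitem{LDM} A.~Lazarides, A.~Das, R.~Moessner, Fate of many-body localization under periodic driving, Phys. Rev. Lett. 115 (2015) 030402.
\bibitem{LK} J.-S.~Li, N.~Khaneja, Control of inhomogeneous quantum ensembles, Phys. Rev. A 73 (2006) 030302.
\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young, Quasi-locality bounds for quantum lattice systems I, J. Math. Phys. 60 (2019) 061101.
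\bibitem{NW} D.~Nagaj, P.~Wocjan, Hamiltonian quantum cellular automata in one dimension, Phys. Rev. A 78 (2008) 032311.
\bibitem{PPHA} P.~Ponte, Z.~Papi\'c, F.~Huveneers, D.~A.~Abanin, Many-body localization in periodically driven systems, Phys. Rev. Lett. 114 (2015) 140401.
\bibitem{SS} A.~Scardicchio, S.~L.~Sondhi, On rare nonresonant regions and subdiffusive transport in an interacting disordered quantum chain, arXiv:2609.13834.
\bibitem{SPA} M.~Serbyn, Z.~Papi\'c, D.~A.~Abanin, Local conservation laws and the structure of the many-body localized states, Phys. Rev. Lett. 111 (2013) 127201.
\bibitem{SM} N.~Shiraishi, T.~Mori, Systematic construction of counterexamples to the eigenstate thermalization hypothesis, Phys. Rev. Lett. 119 (2017) 030601.
\bibitem{SMN} N.~S.~Srivatsa, R.~Moessner, A.~E.~B.~Nielsen, Many-body delocalization via emergent symmetry, Phys. Rev. Lett. 125 (2020) 240401.
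\bibitem{SSH} W.~P.~Su, J.~R.~Schrieffer, A.~J.~Heeger, Solitons in polyacetylene, Phys. Rev. Lett. 42 (1979) 1698.
\end{thebibliography}

\end{document}
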